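\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\be}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ave}{\operatorname*{Ave}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[The optimal constant for tight embeddings]{The optimal constant for tight embeddings of proper metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
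\subjclass[2020]{46B85, 46B20, 46B28}

\begin{abstract}
We prove that if a Banach space $X$ with the metric approximation property is finitely representable in a Banach space $Y$, then every proper subset of $X$ almost Lipschitz embeds into $Y$ with constant $\frac{25}{9}+\eps$, and that $\frac{25}{9}$ is best possible. The same number is the optimal constant in Ostrovskii's finite determination theorem for locally finite metric spaces, which answers a question of Ostrovska and Ostrovskii. For $X=L_p$ the constant improves to $1+\eps$. If no approximation property is assumed, there may be no embedding at all.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space and $Y$ a Banach space; all Banach spaces are real. We write $c_Y(M)$ for the infimum of the distortions of the bi-Lipschitz embeddings of $M$ into $Y$. The space $M$ is \emph{locally finite} if its balls are finite, and \emph{proper} if its closed balls are compact. For such spaces one expects embeddability into $Y$ to be governed by the finite-dimensional subspaces of $Y$, and the question is how much is lost when local embeddings are glued together.

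For locally finite $M$, Ostrovskii \cite{Ost} proved that $c_Y(M)$ is at most a universal multiple of $\sup\{c_Y(F)\colon F\subset M\text{ finite}\}$. Catrina and Ostrovskii \cite{CO} lowered the universal factor from about $3000$ to $3$. The factor is $1$ when $Y=\ell_p$ \cite{OO}, and locally finite subsets of $\ell_2$ embed with distortion $1+\eps$ into every infinite-dimensional Banach space \cite{COO}. Ostrovska and Ostrovskii asked whether a factor larger than $1$ is ever needed (\cite[Problem 5.1]{OO}, restated in \cite{COO}).

For proper spaces the bi-Lipschitz condition has to be relaxed at small distances. Baudier and Lancien \cite{BL} introduced almost Lipschitz embeddability for this purpose. Their main theorem says that a proper subset of $L_p$ almost Lipschitz embeds, with any constant larger than $144$, into a Banach space that contains the $\ell_p^n$'s uniformly. Netillard \cite{Net} recorded the conjecture that $L_p$ can be replaced by any space $X$ that is crudely finitely representable in the target. He proved a version in which $X$ is uniformly so represented in all finite-codimensional subspaces of the target, and in which an additive error is allowed in the Lipschitz estimate.

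In this article we determine the optimal constant in both settings. In Section \ref{propersection} we prove the conjecture, in the original sense of \cite{BL} and for an arbitrary target, whenever $X$ has the bounded approximation property. The gluing costs a factor $\frac{25}{9}$, for proper as well as for locally finite spaces. In Section \ref{Lpsection} we replace the constant $144$ of \cite{BL} by $1+\eps$. Section \ref{optimality} shows that $\frac{25}{9}$ cannot be lowered, even for locally finite spaces and renormings of $\ell_2$, and that the conjecture is false for general $X$. The last section lists what is left open.

\section{Almost Lipschitz embeddability of proper metric spaces}\label{propersection}

The following definition is that of \cite{BL}, with the scaling factor absorbed in the target.

\begin{defn}
Let $\Phi$ be the set of continuous functions $\varphi\colon[0,\infty)\to[0,1)$ that vanish exactly at $0$. We say that $M$ \emph{almost Lipschitz embeds into $Y$ with constant $D$} if for every $\varphi\in\Phi$ there is $f\colon M\to Y$ such that
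$$\varphi(d(x,y))\,d(x,y)\le\|f(x)-f(y)\|\le D\,d(x,y)\qquad(x,y\in M).$$
The infimum of these constants $D$ is denoted by $\tilde c_Y(M)$.
\end{defn}

Clearly $\tilde c_Y(M)\le c_Y(M)$, with equality when $M$ is uniformly discrete. We say that $X$ is \emph{$C$-finitely representable} in $Y$ if for each $\eps>0$ and each finite-dimensional $E\subset X$ there is a linear $T\colon E\to Y$ with $\|x\|\le\|Tx\|\le(C+\eps)\|x\|$. Finite representability is the case $C=1$, and crude finite representability means that some $C$ works. The space $X$ has the \emph{$\la$-bounded approximation property} ($\la$-BAP) if its identity can be approximated uniformly on compact sets by finite rank operators of norm at most $\la$. The $1$-BAP is the metric approximation property.

We pass from one local embedding to the next by the logarithmic spiral gluing of \cite{OO}, and we control cancellations by spreading models, as in \cite{CO}. The improvement from $3$ to $\frac{25}{9}$ comes from using three embeddings at a time, one of them with a negative coefficient.

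Let $X_1\subset X_2\subset\cdots$ be finite-dimensional subspaces of $X$, with union $X_\infty$, and let $T_n\colon X_n\to Y$ be uniformly bounded operators. By a subsequence we mean a sequence $(T_{k_n}|_{X_n})_n$. We call $(T_n)$ \emph{spreading} if, for all $x_1,\dots,x_r\in X_\infty$, the limit
$$[x_1,\dots,x_r]=\lim_{\substack{n_1<\dots<n_r\\ n_1\to\infty}}\Big\|\sum_{i=1}^rT_{n_i}x_i\Big\|$$
exists. Ramsey's theorem and a diagonal argument always give a spreading subsequence \cite{BS}. The convergence is uniform on bounded subsets of each $(X_k)^r$.

\begin{lem}\label{spreading}
Let $(T_n)$ be spreading.
\begin{enumerate}[(i)]
\item $[x_1+\dots+x_r]\le(2r-1)[x_1,\dots,x_r]$.
\item Let $b\in[0,1]$ and $\rho=\min\{b,\frac12\}$. Then $[x,-\rho x,bx]$ and $[bx,-\rho x,x]$ are both at least $\frac9{25}(1+\rho+b)[x]$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Subtracting two sums that differ only in the index $n_i$ gives $[x_i,-x_i]\le2[x_1,\dots,x_r]$. Now write $T_{n_1}\sum_ix_i=\sum_iT_{n_i}x_i+\sum_{i\ge2}(T_{n_1}-T_{n_i})x_i$.

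$(ii)$ Assume that $[x]=1$ and let $\nu=[x,-\rho x,bx]$. Fix $n_0$ and $\eta>0$, and let $y^*$ be a norming functional for $T_mx$. If $m$ is large, two of the numbers $y^*(T_nx)$ with $n_0\le n<m$ are within $\eta$ of each other, and so are two of those with $n>m$. Using these indices, evaluate $y^*$ at $T_ix-\rho T_jx+bT_kx$, where $i<j<k$ and $m$ is successively $i$, $j$ and $k$. Letting $n_0\to\infty$ and $\eta\to0$, we find $\alpha,\beta\in\br$ such that
$$F_1=1+(b-\rho)\beta,\qquad F_2=\alpha-\rho+b\beta,\qquad F_3=(1-\rho)\alpha+b$$
have modulus at most $\nu$. If $b\le\frac12$, then $\nu\ge F_1=1$, which suffices. If $b\ge\frac12$, then
$$2b^2+\tfrac b2-\tfrac14=bF_1+(b-\tfrac12)(2F_3-F_2)\le(4b-\tfrac32)\nu,$$
and the conclusion follows from the identity
$$25\big(2b^2+\tfrac b2-\tfrac14\big)-9\big(b+\tfrac32\big)\big(4b-\tfrac32\big)=14(b-1)^2.$$
For the reversed triple, exchange $\alpha$ and $\beta$.
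\end{proof}

\begin{defn}
An \emph{$L$-bridge} for $(X,Y)$ is a Lipschitz path $a\colon[0,1]\to\br^3$ from $(1,0,0)$ to $(0,0,1)$, with $a_1+a_2+a_3>0$, that has the following property. For every increasing sequence $(X_n)$ of finite-dimensional subspaces of $X$, there is a spreading sequence $T_n\colon X_n\to Y$ such that
$$\|x\|\le[a_1(s)x,a_2(s)x,a_3(s)x]\le L\|x\|\qquad(s\in[0,1],\ x\in X_\infty).$$
\end{defn}

\begin{lem}\label{bridge}
If $X$ is $C$-finitely representable in $Y$, then $(X,Y)$ has a $\frac{25}9C$-bridge.
\end{lem}

\begin{proof}
With $\rho=\min\{b,\frac12\}$, follow $(1,-\rho,b)/(1+\rho+b)$ as $b$ increases from $0$ to $1$, and then $(b,-\rho,1)/(1+\rho+b)$ as $b$ decreases to $0$. Choose $(T_n)$ spreading with $\frac{25}9\|x\|\le[x]\le\frac{25}9C\|x\|$, and apply Lemma \ref{spreading} $(ii)$ and the triangle inequality.
\end{proof}

The finite-dimensional decomposition used in \cite{BL} to treat small distances is not available in a general target. Its role will be played in part by the next lemma, whose idea comes from the proof of Cohen's factorization theorem \cite{Cohen}.

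\begin{lem}\label{cohen}
Let $(R_n)_{n\ge1}$ be operators on $X$ with $\|R_n\|\le\la$ and $R_mR_n=R_n$ for $m>n$. Let $(\pi_n)$ be a summable non-negative sequence whose tails $S_k=\sum_{n\ge k}\pi_n$ are positive and satisfy $2(1+\la)\pi_k\le S_k$. Then
$$\Big\|\sum_{n<k}\pi_nR_nz+S_kz\Big\|\ge2^{-k}S_1\|z\|\qquad(k\ge1,\ z\in X).$$
\end{lem}

\begin{proof}
Let $B_k=\sum_{n<k}\pi_nR_n+S_kI$. Since $(I-R_k)B_k=S_k(I-R_k)$, we have $B_{k+1}=\big(I-\frac{\pi_k}{S_k}(I-R_k)\big)B_k$. Hence $\|B_{k+1}z\|\ge\frac12\|B_kz\|$, and $B_1=S_1I$.
\end{proof}

Our main embedding result is the following.

\begin{thm}\label{main}
Let $X$ be $C$-finitely representable in $Y$, and let $M\subset X$.
\begin{enumerate}[(i)]
\item If $M$ is locally finite, then $c_Y(M)\le\frac{25}9C$.
\item If $M$ is proper and $X$ has the $\la$-BAP, then $\tilde c_Y(M)\le\frac{25}9\la C$.
\end{enumerate}
\end{thm}

A locally finite metric space $M$ embeds into an ultrapower of $Y$ with distortion at most $\sup_Fc_Y(F)$, and this ultrapower is finitely representable in $Y$. So $(i)$ gives:

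\begin{cor}\label{finitedet}
For every locally finite metric space $M$ and every Banach space $Y$,
$$c_Y(M)\le\tfrac{25}9\sup\{c_Y(F)\colon F\subset M\text{ finite}\}.$$
\end{cor}

By \cite[Section 4]{BL}, every separable $X$ has a compact subset whose almost Lipschitz embeddability into $Y$ forces $X$ to be crudely finitely representable in $Y$. Together with $(ii)$ this yields a characterization.

\begin{cor}
A separable Banach space $X$ with the bounded approximation property is crudely finitely representable in $Y$ if and only if every proper subset of $X$ almost Lipschitz embeds into $Y$.
\end{cor}

Theorem \ref{main} follows from Lemma \ref{bridge} and the next proposition, whose proof takes up the rest of the section.

\begin{prop}\label{gluing}
Assume that $(X,Y)$ has an $L$-bridge, and let $M\subset X$. If $M$ is locally finite, then $c_Y(M)\le L$. If $M$ is proper and $X$ has the $\la$-BAP, then $\tilde c_Y(M)\le\la L$.
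\end{prop}

\begin{proof}
If $Y$ is finite-dimensional, then so is $X$, and we may take $X_n=X$ and use a single $T_n$. So assume that $\dim Y=\infty$. Fix $\eps\in(0,\frac12)$. The letter $\kappa$ stands for constants that depend only on the bridge $a$, on $L$ and on $\la$. Put
$$t(x)=1+\eps\log^+\|x\|\quad\text{and}\quad M_k=\{x\in M\colon t(x)\le k\}.$$
Then
\begin{equation}\label{slow}
0\le(t(x)-t(y))\|y\|\le\eps(\|x\|-\|y\|)\quad\text{whenever }\|y\|\le\|x\|.
\end{equation}
Once $(X_n)$ has been specified, we take $(T_n)$ as in the definition of a bridge and set
$$\Theta(j+s)=a_1(s)T_{2j}+a_2(s)T_{2j+1}+a_3(s)T_{2j+2}\qquad(j\ge1,\ 0\le s<1).$$
After passing to a subsequence, $\|T_n\|\le L+1$ and
\begin{equation}\label{theta}
(1-\eps)\|x\|\le\|\Theta(u)x\|\le(L+\eps)\|x\|\qquad(x\in X_n,\ u\ge n).
\end{equation}
For $x\in X_n$, the map $u\mapsto\Theta(u)x$ is $\kappa\|x\|$-Lipschitz on $[n,\infty)$.

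\medskip
\textbf{Part I: locally finite sets.}
Let $X_n=\operatorname{span}M_{n+1}$ and $f(x)=\Theta(t(x))x$. If $\|y\|\le\|x\|$, then
\begin{equation}\label{split}
f(x)-f(y)=\Theta(t(x))(x-y)+\big(\Theta(t(x))-\Theta(t(y))\big)y.
\end{equation}
By \eqref{slow} the last term has norm at most $\kappa\eps\|x-y\|$. So \eqref{theta} shows that the distortion of $f$ is at most $(L+\kappa\eps)/(1-\kappa\eps)$ for small $\eps$.

\medskip
\textbf{Part II: construction of the embedding of a proper set.}
After increasing $\la$ arbitrarily little, we may require the operators given by the $\la$-BAP to be the identity on a prescribed finite-dimensional subspace. Let $\sigma_-$ and $\sigma_+$ be the minimum and maximum of $a_1+a_2+a_3$. Put $\gamma=\sigma_-/(2(1+\la)\sigma_+)$ and $q=1-\gamma$, and choose $N\in\bn$ with $q^N\le\eps$.

Let $\kappa_0\ge1$ be the constant in \eqref{final} below, which depends only on $a$, $L$ and $\la$. Set $w_1=\eps/2$. Given $w_k$, choose an integer $p_k\ge k+N$ so large that
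\begin{equation}\label{weights}
q^{p_k-k}\le w_{k+1}:=\frac{2^{-k}w_k}{2\kappa_0(k+1)p_k}.
\end{equation}
Now fix $\varphi\in\Phi$, and choose $\delta_k$ decreasing to $0$ with $\varphi\le w_{k+2}$ on $[0,\delta_k]$. The sets
$$\Sigma_k=\Big\{\frac{x-y}{\|x-y\|}\colon x,y\in M_{k+1},\ \|x-y\|\ge\delta_k\Big\}$$
are compact and increasing. Choose inductively finite rank operators $R_n$ on $X$, with ranges $X_n$, such that $\|R_n\|\le\la$, $R_n$ is the identity on $X_{n-1}$, and $\|R_nz-z\|\le w_{n+1}$ for $z\in\Sigma_n$.

For each $n$ there are finitely many $\phi\in B_{X^*}$ such that $\|R_nz\|\le2\la\max_\phi|\phi(z)|$ for all $z\in X$. List all these functionals as $(\phi_i)$, and define the $1$-Lipschitz maps
$$\Psi_k\colon X\to\ell_\infty^{k+1},\qquad\Psi_k(x)=(\|x\|,\phi_1(x),\dots,\phi_k(x)).$$
There are integers $0\le n_k\le k$, tending to infinity, such that
\begin{equation}\label{record}
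\|R_nz\|\le2\la\max_{i\le k}|\phi_i(z)|\qquad(n\le n_k,\ z\in X).
\end{equation}
Take $(T_n)$ and $\Theta$ as above. By Lemma \ref{spreading} $(i)$ we may also arrange that, for every $k$ and all $z_i\in X_{\min\{i,p_k\}}$,
\begin{equation}\label{stab}
\Big\|\sum_{n_k<i\le2p_k}z_i\Big\|\le4p_k\Big(\Big\|\sum_{n_k<i\le2p_k}T_iz_i\Big\|+w_{k+1}\sum_{n_k<i\le2p_k}\|z_i\|\Big).
\end{equation}
Indeed, since $n_k\to\infty$, each term of the subsequence is subject to finitely many conditions.

Next choose inductively operators $J_k\colon\ell_\infty^{k+1}\to Y$ with $\|J_k\|\le1$ and
\begin{equation}\label{spare}
\dist(J_ku,V_k)\ge\frac{\|u\|_\infty}{k+1},
\end{equation}
where $V_k$ is the finite-dimensional span of the ranges of $T_1,\dots,T_{2p_k},J_1,\dots,J_{k-1}$. To get $J_k$, lift an Auerbach basis of a $(k+1)$-dimensional subspace of $Y/V_k$ to unit vectors of $Y$, and divide by $k+1$.

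For $t\ge1$ and $n\ge1$ let $S_n(t)=\min\{1,q^{n-t}\}$ and $\pi_n(t)=S_n(t)-S_{n+1}(t)$. These weights are non-negative, have sum $1$, and vanish for $n<\lfloor t\rfloor$. Moreover $\pi_n(t)\le\gamma S_n(t)$ and $\sum_n|\pi_n(t)-\pi_n(t')|\le4|t-t'|$. Finally, define
$$A(t)=\sum_{n\ge1}\pi_n(t)\,\Theta(\max\{n,t+N\})R_n,\qquad f(x)=A(t(x))x+\sum_{k\ge1}w_kJ_k\Psi_k(x).$$

\medskip
\textbf{Part III: the Lipschitz constant and large distances.}
We have $\|A(t)\|\le\la(L+\eps)$ and $\|A(t)-A(t')\|\le\kappa|t-t'|$, and the same holds for the partial sums of $A$. Let $x\ne y$ be in $M$ with $\|y\|\le\|x\|$. Put $d=\|x-y\|$, $z=(x-y)/d$, $t=t(x)$ and $j=\lfloor t\rfloor$. Splitting as in \eqref{split}, and using $\sum_kw_k\le\eps$, we get
$$\|f(x)-f(y)-dA(t)z\|\le\kappa\eps d.$$
In particular $f$ is $(\la L+\kappa\eps)$-Lipschitz.

Suppose that $d\ge\delta_j$. Then $z\in\Sigma_j$, so $\|R_nz-z\|\le\eps$ whenever $\pi_n(t)\ne0$. The terms of $A(t)$ with $n\le t+N$ all involve the same operator $\Theta(t+N)$, and the others have total weight at most $q^N\le\eps$. By \eqref{theta}, $\|A(t)z\|\ge1-\kappa\eps$. Thus $\|f(x)-f(y)\|\ge(1-\kappa\eps)d$.

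\medskip
\textbf{Part IV: small distances.}
Suppose now that $\delta_k\le d<\delta_{k-1}$ for some $k>j$. Then $x,y\in M_k$, $z\in\Sigma_k$ and $\varphi(d)\le w_{k+1}$. Write $p=p_k$. Let $A^k$ be the sum of the first $p$ terms of $A$, and let
$$f^k(v)=A^k(t(v))v+\sum_{l\le k}w_lJ_l\Psi_l(v).$$
For $u\le k$ we have $A(u)-A^k(u)=q^{-u}W$, where $W=\sum_{n>p}\gamma q^n\Theta(n)R_n$ has norm at most $\kappa q^p$. By \eqref{slow} and \eqref{weights}, the map $f-f^k$ is therefore $\kappa w_{k+1}$-Lipschitz on $M_k$. Put
$$\nu=\frac{\|f^k(x)-f^k(y)\|}d,\qquad\theta=\frac{\|\Psi_k(x)-\Psi_k(y)\|_\infty}d.$$
On $M_k$, all terms of $f^k$ except $w_kJ_k\Psi_k$ take their values in $V_k$. So \eqref{spare} gives $\theta\le(k+1)\nu/w_k$. Since $\|x\|-\|y\|\le\theta d$, splitting as in \eqref{split} and using \eqref{slow} also gives
$$\|A^k(t)z\|\le\nu+\kappa\theta.$$

Expand $A^k(t)z=\sum_{i\le2p}T_iz_i$. Each $z_i$ is a linear combination of the vectors $R_nz$ with $n\le\min\{i,p\}$, and the moduli of all the coefficients add up to at most $\kappa$. Hence $\sum_i\|z_i\|\le\kappa$ and, by \eqref{record}, $\sum_{i\le n_k}\|z_i\|\le\kappa\theta$. It follows from \eqref{stab} that
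$$\Big\|\sum_{i\le2p}z_i\Big\|\le\kappa p(\nu+\theta+w_{k+1}).$$
On the other hand, $\sum_iz_i=\sum_{n\le p}\sigma_n\pi_n(t)R_nz$, where $\sigma_n\in[\sigma_-,\sigma_+]$ is the sum of the three coefficients of $\Theta(\max\{n,t+N\})$. By the choice of $\gamma$, Lemma \ref{cohen} applies to the weights $(\sigma_n\pi_n(t))_{n\ge1}$. As $\|R_nz-z\|\le w_{k+1}$ for $n\ge k$, we obtain
$$\Big\|\sum_{i\le2p}z_i\Big\|\ge2^{-k}\sigma_--\sigma_+(w_{k+1}+q^{p-k}).$$
Combining these estimates, we arrive at
\begin{equation}\label{final}
2^{-k}\le\frac{\kappa_0(k+1)p_k}{w_k}\Big(\frac{\|f(x)-f(y)\|}d+w_{k+1}\Big),
\end{equation}
with $\kappa_0$ depending only on $a$, $L$ and $\la$. By \eqref{weights}, $\|f(x)-f(y)\|\ge w_{k+1}d\ge\varphi(d)d$.

In all cases $\|f(x)-f(y)\|\ge(1-\kappa\eps)\varphi(d)d$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Proper subsets of $L_p$}\label{Lpsection}

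For $X=L_p$ the gluing costs nothing. We use the following stabilization principle of Odell, Rosenthal and Schlumprecht \cite{ORS} (see also \cite{MR}):

\smallskip
\noindent\emph{Given $p\in[1,\infty]$, $n\in\bn$ and $\eps>0$, there is $N$ such that every $1$-Lipschitz real function on the unit sphere of $\ell_p^N$ has oscillation at most $\eps$ on the unit sphere of some subspace isometric to $\ell_p^n$.}
\smallskip

\noindent By iteration it applies to finitely many Lipschitz functions at once. Its use to make norms of sums depend only on the norms of the summands goes back to \cite{ORS}, and a Euclidean statement of this kind is central to \cite{COO}.

\begin{thm}\label{Lp}
Let $p\in[1,\infty]$, let $Y$ contain the $\ell_p^n$'s uniformly, and let $\eps>0$. Every proper subset of $L_p$ almost Lipschitz embeds into $Y$ with constant $1+\eps$. Every locally finite subset of $L_p$ embeds into $Y$ with distortion at most $1+\eps$.
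\end{thm}

The cases $p=\infty$ and $p=2$, the latter with Dvoretzky's theorem, read as follows.

\begin{cor}
Every proper metric space almost Lipschitz embeds with constant $1+\eps$ into every Banach space without finite cotype. Every proper subset of a Hilbert space does so into every infinite-dimensional Banach space.
\end{cor}

\begin{proof}[Proof of Theorem \ref{Lp}]
Since $L_p$ has the metric approximation property, it suffices by Proposition \ref{gluing} to find a $1$-bridge for $(L_p,Y)$. We may assume that $Y$ is separable, with a dense sequence $(y_i)$. By the theorems of James and Krivine (see \cite[Section 2]{BL}), $Y$ contains the $\ell_p^n$'s almost isometrically. The stabilization principle then provides $U_n\colon\ell_p^n\to Y$ with $\|u\|\le\|U_nu\|\le(1+\frac1n)\|u\|$, such that the functions $u\mapsto\|y_i+U_nu\|$, $i\le n$, have oscillation at most $\frac1n$ on the unit sphere. After passing to a subsequence,
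$$\tau(y)=\lim_n\|y+U_nu_n\|$$
exists for every $y\in Y$ and does not depend on the unit vectors $u_n\in\ell_p^n$. The function $\tau$ is $1$-Lipschitz.

Apply the principle again, to the functions $u\mapsto\tau(cU_Nu)$ with $c>0$ rational. Replacing each $U_n$ by the restriction of a later $U_N$ to a copy of $\ell_p^n$, which does not change $\tau$, we may assume that $\lim_n\tau(cU_nu_n)$ exists and does not depend on the unit vectors $u_n$. By continuity this holds for all $c\ge0$. Therefore
$$\nu(s)=\lim_n\lim_l\|(1-s)U_nu_n+sU_lu_l\|\qquad(s\in[0,1])$$
exists and does not depend on the unit vectors $u_n$. It is a Lipschitz function of $s$, and $\nu(0)=\nu(1)=1$.

Let $(X_n)$ be an increasing sequence of finite-dimensional subspaces of $L_p$. Choose $(1+\frac1n)$-isometric linear embeddings $I_n\colon X_n\to\ell_p^{N_n}$, with $N_n$ increasing, and a spreading subsequence of $(U_{N_n}I_n)$. Then $[(1-s)x,0,sx]=\nu(s)\|x\|$ for $x\in X_\infty$, and $\nu\ge\frac13$ by Lemma \ref{spreading} $(i)$. Thus $a(s)=(1-s,0,s)/\nu(s)$ is a $1$-bridge.
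\end{proof}

\section{Optimality}\label{optimality}

We first show that $\frac{25}9$ cannot be lowered in either part of Theorem \ref{main}, nor in Corollary \ref{finitedet}. This gives a positive answer to \cite[Problem 5.1]{OO}.

\begin{thm}\label{sharp}
For every $D<\frac{25}9$ there are Banach spaces $X$ and $Y$, both isomorphic to $\ell_2$, and a locally finite, uniformly discrete set $M\subset X$ such that:
\begin{enumerate}[(i)]
\item $X$ has the metric approximation property and is finitely representable in $Y$;
\item every finite subset of $M$ embeds isometrically into $Y$;
\item $\tilde c_Y(M)=c_Y(M)\ge D$.
\end{enumerate}
\end{thm}

The space $Y$ will be spanned by copies of larger and larger finite-dimensional pieces of $X$. We add random vectors to its unit ball, in the manner of Gluskin \cite{Glu} and Szarek \cite{Sza}, so that every operator of moderate norm from a large piece into $Y$ is close to a scalar combination of these copies. An embedding of $M$ then has a sequence of coefficients at each scale. If its distortion is below $\frac{25}9$, one coefficient must dominate. The dominant coefficient can never change, although each copy is eventually too small to be used.

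We need some notation and three lemmas. Let $H=\ell_2$, with basis $(e_j)_{j\ge1}$, and let $P_n$ be the orthogonal projection onto $H_n=\operatorname{span}\{e_1,\dots,e_n\}$. Let $\bn_0=\{0,1,\dots\}$ and $\cH=\ell_2(\bn_0;H)$. All Euclidean norms are denoted by $|\cdot|$; the corresponding operator and Hilbert--Schmidt norms are $\|\cdot\|_{op}$ and $\|\cdot\|_{HS}$. For $b\in\ell_2(\bn_0)$ and $x\in H$ put $b\otimes x=(b_ix)_{i\ge0}\in\cH$. For $i\ge1$, let $u_i\in\ell_2(\bn_0)$ have entries $1$ at the places $0$ and $i$, and $0$ elsewhere. Define
$$N_t(b)=\sup_{i\ge1}|(1+t)b_i-tb_0|\quad(-1\le t\le\tfrac13),\qquad\mu(b)=\sum_{i\ge1}|b_i|+\Big|b_0-\sum_{i\ge1}b_i\Big|,$$
with $\mu(b)=\infty$ if $b$ is not summable. The function $\mu$ is the supremum of the same expressions with truncated sums. So $\cC=\{\mu\le1\}$ is closed, convex and symmetric. It contains every $u_i$, and $|b|\le\sqrt2$ on $\cC$. Let $\gap(b)$ be the difference between the largest and the second largest term of $(|b_i|)_{i\ge1}$. Both $N_t$ and $\gap$ are $2$-Lipschitz for the supremum norm, and $|N_t(b)-N_{t'}(b)|\le|t-t'|\mu(b)$.

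\begin{lem}\label{gaplemma}
If $\mu(b)<\infty$, there is $t\in[-1,\frac13]$ with $N_t(b)\le\frac9{25}\mu(b)+\gap(b)$.
\end{lem}

\begin{proof}
Let $|b_i|$ be the largest term. Subtracting $\gap(b)\operatorname{sign}(b_i)u_i$ does not increase $\mu$ and changes each $N_t$ by at most $\gap(b)$. So we may assume that the two largest terms are equal. If they vanish, take $t=0$. Otherwise normalize them to be $1$, and write $\mu(b)=2+\rho$.

If $\rho\ge1$, then $N_0(b)=1\le\mu(b)/3$. If $\rho<1$ and the two entries have opposite signs, then $N_{-1}(b)=|b_0|\le\rho\le\mu(b)/3$. In the remaining case we may assume that both entries are $+1$. Let $\rho_+$ and $\rho_-$ be the total positive and negative parts of the other $b_i$, $i\ge1$, together with $b_0-\sum_{i\ge1}b_i$. Then $\rho=\rho_++\rho_-$ and $b_0=2+\rho_+-\rho_-$. For $t\in[0,\frac13]$ and $i\ge1$,
$$-(\rho+2t)\le-(1+t)\rho_--tb_0\le(1+t)b_i-tb_0\le1-t(1-\rho).$$
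Taking $t=(1-\rho)/(3-\rho)$, we get
$$\frac{N_t(b)}{\mu(b)}\le\frac{2+\rho-\rho^2}{(3-\rho)(2+\rho)}=1-\frac4{6+\rho-\rho^2}\le\frac9{25}.\qedhere$$
\end{proof}

\begin{lem}\label{random}
For all sufficiently large $n_0$ there are sets $G_n$ of $n^7$ unit vectors of $H_n$, for $n\ge n_0$, with the following properties, where $G=\bigcup_nG_n$.
\begin{enumerate}[(a)]
\item $|\langle g,e_j\rangle|\le n^{-1/3}$ for all $g\in G_n$ and all $j$.
\item The operator $\Gamma_n=\ave_{g\in G_n}\langle\cdot,g\rangle g$ satisfies $\|\Gamma_n-\frac1nP_n\|_{HS}\le n^{-2}$.
\item For every $\eta>0$ and all large $n$, if $B\colon H_n\to H$ satisfies $\|B\|_{op}\le1$ and $\tr(P_nB)=0$, then
$$\#\Big\{g\in G_n\colon\sup_{g'\in G}|\langle Bg,g'\rangle|>\eta\Big\}\le4n^5.$$
\end{enumerate}
\end{lem}

\begin{proof}
For $n\ge2$, choose the elements of $G_n$, the vectors of \emph{level} $n$, uniformly on the unit sphere of $H_n$, all choices being independent. By L\'evy's inequality, a centered $1$-Lipschitz function on this sphere exceeds $u$ in modulus with probability at most $2e^{-cnu^2}$, where $c>0$ is universal. Also $\be\|\Gamma_n-\frac1nP_n\|_{HS}^2\le n^{-7}$. By the Borel--Cantelli lemma, almost surely for all large $n$, properties (a) and (b) hold and
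\begin{equation}\label{orth}
|\langle g,g'\rangle|\le n^{-1/3}\qquad(g\in G_n,\ g'\in G_l,\ l\le n,\ g\ne g').
\end{equation}

Fix a rational $\eta>0$. The set of contractions $B\colon H_n\to H_{n^4}$ with $\tr(P_nB)=0$ has an $\eta/2$-net with at most $(1+4/\eta)^{n^5}$ elements. Consider a triple consisting of an operator $B$ in this net, a set $E$ of $n^5$ vectors of level $n$, and a map $\psi$ from $E$ to the vectors of level at most $n^4$, such that for each $g\in E$ either $\psi(g)=g$ or $\psi(g)\notin E$. (Formally, $E$ and $\psi$ are specified by the indices of the random vectors.) Conditionally on the vectors outside $E$, the variables $\langle Bg,\psi(g)\rangle$, $g\in E$, are independent, and each is a centered $2$-Lipschitz function of $g$. They all exceed $\eta/2$ in modulus with probability at most $(2e^{-cn\eta^2/16})^{n^5}$. There are at most $((1+4/\eta)n^{39})^{n^5}$ triples. So almost surely, for all rational $\eta$ and all $n$ large in terms of $\eta$, this happens for no triple.

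Fix a realization with all these properties, and discard the levels below $n_0$. Let $B$ be as in (c). Suppose that $3n^5$ vectors $g\in G_n$ satisfy $|\langle Bg,\psi(g)\rangle|>\eta$ for some $\psi(g)$ of level at most $n^4$. Join $g$ to $\psi(g)$ when the latter is another one of these $3n^5$ vectors. Every subgraph has at most as many edges as vertices, so this graph is $3$-colorable. Take $n^5$ vectors of one color and approximate $P_{n^4}B$ by an element of the net. We obtain a forbidden triple.

It remains to consider vectors $g'$ of level larger than $n^4$. By \eqref{orth}, any family of at most $n^{4/3}$ of them has a Gram matrix of norm at most $2$, so that $\sum|B^*g'|^2\le2\|B\|_{HS}^2\le2n$ over the family. For large $n$, at most $2n/\eta^2$ such vectors therefore satisfy $|B^*g'|>\eta$. In the same way, for each $g'$ at most $2/\eta^2$ vectors $g\in G_n$ satisfy $|\langle g,B^*g'\rangle|>\eta$. The set in (c) thus has at most $3n^5+4n/\eta^4\le4n^5$ elements.
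\end{proof}

For an operator $A=(A_i)_{i\ge0}\colon H_n\to\cH$, set $\alpha(A)=\big(\frac1n\tr(P_nA_i)\big)_{i\ge0}$. Note that $|\alpha(A)|\le\|A\|_{op}$. Let $Z_n$ be a standard Gaussian vector in $H_n$.

\begin{lem}\label{concentration}
Let $F\colon H_n\to\cH$ be smooth and $\Lambda$-Lipschitz for the Euclidean norms. Then $\alpha=\alpha(DF(Z_n))$ satisfies $\be\|\alpha-\be\alpha\|_\infty\le8\Lambda n^{-1/4}$.
\end{lem}

\begin{proof}
Assume that $\Lambda=1$, that $F(0)=0$, and, after composing with $P_n$, that each $F_i$ maps into $H_n$. Write $Z=Z_n$. Gaussian integration by parts gives
$$\be\big(\langle F_i(Z),Z\rangle-\tr DF_i(Z)\big)^2=\be|F_i(Z)|^2+\be\tr\big(DF_i(Z)^2\big).$$
The sum over $i$ of the right-hand sides is at most $\be|F(Z)|^2+\be\|DF(Z)\|_{HS}^2\le2n$. Let $h_i(x)=\langle F_i(x),x\rangle/(|x|\sqrt n)$ and $h=(h_i)_{i\ge0}$. Then $|h(x)|\le|x|/\sqrt n$, and each $h_i$ is $2/\sqrt n$-Lipschitz. Since $\be(|Z|/\sqrt n-1)^2\le2/n$,
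$$\be|\alpha-h(Z)|\le\be\Big|\alpha-\frac{|Z|}{\sqrt n}h(Z)\Big|+\be\Big|\Big(\frac{|Z|}{\sqrt n}-1\Big)h(Z)\Big|\le2\sqrt{2/n}.$$
Let $k_i=h_i(Z)-\be h_i(Z)$. The Gaussian Poincar\'e inequality yields $\be k_i^2\le4/n$ and $\operatorname{Var}(k_i^2)\le\frac{16}n\be k_i^2$. Hence $\sum_i\be k_i^4\le\frac{20}n\sum_i\be k_i^2\le\frac{20}n$. Altogether,
$$\be\|\alpha-\be\alpha\|_\infty\le(20/n)^{1/4}+4\sqrt{2/n}\le8n^{-1/4}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $D\ge1$. Fix $D'\in(D,\frac{25}9)$ and let $\theta=\frac15(1-\frac9{25}D')$. Let $\cT$ be a finite $\theta$-net of $[-1,\frac13]$, with $r$ elements. By Lemma \ref{gaplemma},
\begin{equation}\label{gapineq}
\min_{t\in\cT}N_t(b)\le1-2\theta+\gap(b)\qquad(b\in D'\cC).
\end{equation}
Put $\delta=\theta/(100\sqrt r)$, $K=\delta^{-2}$ and $\Lambda=5K$. Let $G$ be given by Lemma \ref{random}, with $n_0\ge K^3$.

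\medskip
\textbf{Part I: the spaces.}
Let $(t_j)_{j\ge1}$ run through $\cT$ with period $r$, and let $\Delta$ be the diagonal operator $\Delta e_j=t_je_j$ on $H$. For $y\in\cH$ and $i\ge1$, set
$$Q_iy=(I+\Delta)y_i-\Delta y_0,\qquad\|y\|_0=\max\Big\{\delta|y|,\ \sup_{i\ge1}|Q_iy|\Big\}.$$
Then $\|y\|_0\le2|y|$, $\|u_i\otimes x\|_0=|x|$ and $\|b\otimes e_j\|_0=\max\{\delta|b|,N_{t_j}(b)\}$. Let $\|\cdot\|$ be the norm on $\cH$ whose unit ball is the closed convex hull of
$$\{y\colon\|y\|_0\le1\}\cup\{\pm Ku_i\otimes g\colon i\ge1,\ g\in G\}.$$
It satisfies $|y|/(\sqrt2K)\le\|y\|\le\|y\|_0$, and it is invariant under permutations of the coordinates $i\ge1$. Let $X$ be $H$ with the norm $\|x\|_X=\|u_1\otimes x\|$, and let
$$Y=\{y\in\cH\colon y_i\in H_i\text{ for all }i\ge1\},\qquad M=\Big\{\sum_{j=1}^njk_je_j\colon n\in\bn,\ k_j\in\bz\Big\}\subset X,$$
where $Y$ carries the norm $\|\cdot\|$.

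We have $|x|/K\le\|x\|_X\le|x|$, and $\|g\|_X\le1/K$ for $g\in G$. By Lemma \ref{random} (a), the functional $y\mapsto\langle Q_1y,e_j\rangle$ has norm at most $1$ for $\|\cdot\|$. Hence $\|e_j\|_X=1$ for all $j$.

Both $X$ and $Y$ are isomorphic to $\ell_2$, and $M$ is locally finite and uniformly discrete. Being reflexive with a basis, $X$ has the metric approximation property by Grothendieck's theorem. The map $x\mapsto u_n\otimes x$ is an isometry from $(H_n,\|\cdot\|_X)$ into $Y$. This proves $(i)$ and $(ii)$.

\medskip
\textbf{Part II: linear maps.}

\begin{claim}\label{rigid}
For all large $n$, every operator $A\colon H_n\to\cH$ with $\|Ax\|\le D'\|x\|_X$ satisfies
$$\|A-\alpha(A)\otimes I\|_{HS}\le4\delta\sqrt n\quad\text{and}\quad\dist(\alpha(A),D'\cC)\le4\delta,$$
where the distance is Euclidean and $\alpha(A)\otimes I$ is the map $x\mapsto\alpha(A)\otimes x$.
\end{claim}

\begin{proof}[Proof of Claim \ref{rigid}]
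All terms $o(1)$ refer to $n\to\infty$ and are uniform in $A$. We have $\|A\|_{op}\le\Lambda$. For $g\in G_n$ we have $\|KAg\|\le D'$, so the description of the unit ball gives
\begin{equation}\label{dual}
\langle Ag,y\rangle\le D'\max\Big\{\delta|y|,\ \sup_{i\ge1,\,g'\in G}|\langle u_i\otimes g',y\rangle|\Big\}\qquad(y\in\cH).
\end{equation}
By Lemma \ref{random} (b), if $B,B'\colon H_n\to\cH$ have operator norm at most $2\Lambda$, then
\begin{equation}\label{average}
\ave_{g\in G_n}\langle Bg,B'g\rangle=\tfrac1n\langle B,B'\rangle_{HS}+o(1).
\end{equation}

Let $A'=A-\alpha(A)\otimes I$ and $\beta=\|A'\|_{HS}/\sqrt n$. Then $\|A'\|_{op}\le2\Lambda$ and $\tr(P_nA'_i)=0$ for every $i$, whence $\langle A,A'\rangle_{HS}=n\beta^2$. Given $\eta>0$, at most $4\Lambda^2n/\eta^2$ of the components $A_i'$ have norm larger than $\eta$. Apply Lemma \ref{random} (c) to each of them, divided by $2\Lambda$. We find that all but $16\Lambda^2n^6/\eta^2$ of the $n^7$ vectors $g\in G_n$ satisfy $|\langle A'_ig,g'\rangle|\le\eta$ for all $i\ge0$ and $g'\in G$. Consequently
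$$\ave_{g\in G_n}\ \sup_{i\ge1,\,g'\in G}|\langle u_i\otimes g',A'g\rangle|=o(1).$$
Take $y=A'g$ in \eqref{dual} and average over $g$. By \eqref{average} we get $\beta^2\le3\delta\beta+o(1)$, so $\beta\le4\delta$ for large $n$.

Next take $y=\xi\otimes g$ in \eqref{dual}, where $\xi\in\ell_2(\bn_0)$ is a unit vector, and average. For large $n$, uniformly in $\xi$,
$$\langle\alpha(A),\xi\rangle\le D'\sup_i|\langle u_i,\xi\rangle|+4\delta\le\sup_{b\in D'\cC}\langle b,\xi\rangle+4\delta.$$
The second assertion follows from the Hahn--Banach theorem.
\end{proof}

\medskip
\textbf{Part III: nonlinear maps.}
Suppose that $f\colon M\to Y$ satisfies $f(0)=0$ and
$$\|x-y\|_X\le\|f(x)-f(y)\|\le D\|x-y\|_X.$$
Then $f$ is $\Lambda$-Lipschitz for the Euclidean norms. By Kirszbraun's theorem it extends to a map $F=(F_i)_{i\ge0}\colon H\to Y$ with the same property. For $n\in\bn$ and $R>0$, define $b(n,R)\in\ell_2(\bn_0)$ by
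$$b_i(n,R)=\frac1{nR}\,\be\langle F_i(RZ_n),Z_n\rangle.$$
This vector depends continuously on $R$. Since $F_i$ takes its values in $H_i$ for $i\ge1$, and since we may realize $Z_n$ as $P_nZ_{n+1}$, the Lipschitz bound gives
\begin{equation}\label{drift}
|b_i(n,R)|\le\Lambda\sqrt{i/n}\quad(i\ge1),\qquad|b(n+1,R)-b(n,R)|\le3\Lambda/\sqrt n.
\end{equation}

\begin{claim}\label{dominant}
For every large $n$ there is $R_n$ such that $\gap(b(n,R))\ge\theta$ for all $R\ge R_n$.
\end{claim}

\begin{proof}[Proof of Claim \ref{dominant}]
We use a smoothing argument of the kind introduced by Bourgain \cite{Bou} (see also \cite{Begun}). Fix $n\ge r$ as in Claim \ref{rigid}. The constants in $O(\cdot)$ may depend on $n$, but not on $R$. Every point of $H_n$ is within $O(1)$ of $M\cap H_n$, so
$$\|x-y\|_X-O(1)\le\|F(x)-F(y)\|\le D\|x-y\|_X+O(1)\qquad(x,y\in H_n).$$
Let $\sigma=R^{1/3}$, and define $\bar F(x)=\be F(x+\sigma Z_n)$ on $H_n$. This map is smooth, is $\Lambda$-Lipschitz for the Euclidean norms, and satisfies the upper estimate above. Moreover $\|\bar F-F\|=O(\sigma)$ on $H_n$, and $D\bar F$ is $O(1/\sigma)$-Lipschitz. Taylor's formula with step $\sqrt\sigma$ shows that $\|D\bar F(x)v\|\le D+O(\sigma^{-1/2})$ whenever $\|v\|_X=1$. So for large $R$, Claim \ref{rigid} applies to $D\bar F(x)$ for every $x\in H_n$.

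Consider the random operator $A=D\bar F(RZ_n)$, and let $\alpha=\alpha(A)$. Integration by parts gives $|\be\alpha-b(n,R)|=O(\sigma/R)$. By Claim \ref{rigid}, $|\alpha|\le5$, and by convexity there is $b\in D'\cC$ with $|\be\alpha-b|\le4\delta$.

For $j\le n$ and $x\in H_n$ we have
$$\sigma^2-O(\sigma)\le\|\bar F(x+\sigma^2e_j)-\bar F(x)\|\le\int_0^{\sigma^2}\|D\bar F(x+se_j)e_j\|\,ds.$$
For $s\le\sigma^2$, the laws of $RZ_n+se_j$ and $RZ_n$ differ by $O(1/\sigma)$ in total variation. Taking $x=RZ_n$ and expectations, we get $\be\|Ae_j\|\ge1-O(1/\sigma)$. On the other hand,
$$\|Ae_j\|\le\|Ae_j\|_0\le N_{t_j}(\alpha)+5\delta+2|(A-\alpha\otimes I)e_j|.$$
Fix $t\in\cT$ and average over the indices $j\le n$ with $t_j=t$, of which there are at least $n/(2r)$. By Claim \ref{rigid} the last term contributes at most $8\sqrt{2r}\,\delta$. Lemma \ref{concentration}, applied to $x\mapsto\bar F(Rx)/R$, gives $\be N_t(\alpha)\le N_t(b)+8\delta+16\Lambda n^{-1/4}$. Therefore
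$$\min_{t\in\cT}N_t(b)\ge1-(13+8\sqrt{2r})\delta-16\Lambda n^{-1/4}-O(1/\sigma).$$
From \eqref{gapineq} we conclude that
$$\gap(b(n,R))\ge2\theta-(21+8\sqrt{2r})\delta-16\Lambda n^{-1/4}-O(1/\sigma).$$
Since $(21+8\sqrt{2r})\delta\le\theta/3$, it is enough to take $n$ large and then $R$ large.
\end{proof}

For $n$ large and $R\ge R_n$, let $i(n,R)\ge1$ be the unique index at which $|b_i(n,R)|$ is maximal. Two vectors with gaps at least $\theta$, and at distance less than $\theta$ from each other, have the same dominant index. By continuity, $i(n,R)$ does not depend on $R\ge R_n$. By the second estimate in \eqref{drift}, it does not depend on $n$ either, once $n$ is large. So there is a fixed $i\ge1$ with $|b_i(n,R_n)|\ge\theta$ for all large $n$. This contradicts the first estimate in \eqref{drift}, and proves $(iii)$.
\end{proof}

We turn to the approximation property in Theorem \ref{main} $(ii)$. The next result shows that it cannot be omitted, and also that the additive error in Netillard's theorem \cite{Net} cannot be removed. The proof combines two theorems of Pisier with a familiar linearization, in which derivatives are regarded as vector-valued functions on a cube (compare \cite{GNS,GK}).

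\begin{thm}\label{noAP}
There are a separable Banach space $X$, a compact convex set $K\subset X$ and a reflexive Banach space $Y$ such that $X$ is finitely representable in every finite-codimensional subspace of $Y$, but $K$ does not almost Lipschitz embed into $Y$.
\end{thm}

\begin{proof}
By \cite{Pis83} (see also \cite[Chapter 10]{Pis86}), there is a separable space $X$, not isomorphic to a Hilbert space, such that $X$ and $X^*$ have cotype $2$. By \cite[Theorem 4.1]{Pis86}, for every space $Z$ of cotype $2$ there is a constant $c$ such that each finite rank operator $S\colon X\to Z$ factors through a Hilbert space as $S=BA$, with $\|A\|\|B\|\le c\|S\|$.

Let $(x_n)$ be linearly independent vectors with dense span in $X$ and $\|x_n\|=2^{-n}$. Put $X_n=\operatorname{span}\{x_1,\dots,x_n\}$ and $Y=(\sum_nX_n)_{\ell_2}$. The inclusions of $X_n$ into the $m$-th summand of $Y$ tend weakly to $0$ as $m\to\infty$. So small perturbations of them take their values in any given finite-codimensional subspace, which gives the assertion on finite representability.

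Equip $Q=[-1,1]^{\bn}$ with the uniform product probability. Let $Js=\sum_ns_nx_n$ for $s\in Q$, and $K=J(Q)$. The space $Z=L_2(Q;Y)$ has cotype $2$. We identify $v\in X_n$ with its sequence of coordinates in $(x_i)$.

Suppose that $K$ almost Lipschitz embeds into $Y$ with constant $D$, and fix $n$. Choose $h>0$ so small that $Q_v=\{s\in Q\colon s+hv\in Q\}$ has measure at least $\frac12$ for every unit vector $v\in X_n$. Take the embedding associated with a function $\varphi$ such that $\varphi(h)=\frac34$, and compose it with the projection onto sufficiently many summands of $Y$. As $K$ is compact, we obtain a $D$-Lipschitz map $g$ from $K$ into a finite-dimensional subspace of $Y$, with $\|g(x)-g(y)\|\ge h/2$ whenever $\|x-y\|=h$.

For $v\in\bigcup_mX_m$, let $(Sv)(s)$ be the derivative of $g$ at $Js$ in the direction $v$. By the theorems of Rademacher and Fubini, $Sv$ is defined almost everywhere and is linear in $v$, and $S$ extends to an operator from $X$ to $Z$ of norm at most $D$. For a unit vector $v\in X_n$,
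$$\frac h4\le\int_{Q_v}\|g(Js+hv)-g(Js)\|\,ds\le\int_0^h\int_{Q_v}\|(Sv)(s+\tau v)\|\,ds\,d\tau\le h\|Sv\|_Z.$$
Composing $S$ with the conditional expectation on a sufficiently fine finite partition of $Q$, we get a finite rank operator $S'\colon X\to Z$ with $\|S'\|\le D$ and $\|S'v\|\ge\|v\|/5$ on $X_n$. Hence $X_n$ is $5cD$-isomorphic to a Hilbert space. Since $n$ is arbitrary, $X$ is isomorphic to a Hilbert space, a contradiction.
\end{proof}

\section{Concluding Remarks}

By Corollary \ref{finitedet} and Theorem \ref{sharp}, the supremum of $c_Y(M)$, over all Banach spaces $Y$ and all locally finite metric spaces $M$ whose finite subsets embed isometrically into $Y$, is exactly $\frac{25}9$. The examples depend on $D$, and our bound on their distance to $\ell_2$ tends to infinity as $D$ approaches $\frac{25}9$.

\begin{problem}
Is this supremum attained by a single pair $(M,Y)$?
\end{problem}

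Theorem \ref{sharp} shows that Theorem \ref{main} $(ii)$ is optimal for $\la=C=1$, and Theorem \ref{noAP} shows that some hypothesis on $X$ is needed. We have not determined the best dependence on $\la$, nor the weakest such hypothesis.

\begin{problem}
Let $X$ have the approximation property, not necessarily bounded, and be finitely representable in $Y$. Does every compact subset of $X$ almost Lipschitz embed into $Y$?
\end{problem}

\end{document}
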